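\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Foliations on $4$--manifolds by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R30; Secondary 57R25, 32Q60}
\keywords{Foliation, four-manifold, almost-complex structure, Euler number}

\begin{document}

\begin{abstract}
A.~Scorpan proved that an almost-complex $4$--manifold carries singular
foliations with prescribed Euler classes and with the singularities of a
Lefschetz pencil, provided the expected number of singularities is
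non-negative. We give a shorter proof. The local models are written down first,
as pieces of a section of a twisted tangent bundle, and an Euler number shows
that this section extends without further zeros. As in the original proof,
Thurston's $h$--principle integrates the resulting plane field.

Neither the classification of $4$--plane bundles nor surgery on them is needed.
The argument keeps track of the homotopy class of the almost-complex structure,
and it also yields the achiral version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A closed $4$--manifold need not carry any field of tangent $2$--planes, so a
general supply of foliations has to allow singular points. Scorpan showed in
\cite{scorpan} that such a supply exists, and that the singular points can be
taken to be very simple. We show here that the bundle theory behind his theorem
comes down to counting the zeros of a section.

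\subsection{Summary}

(Throughout, $M$ is a closed connected oriented smooth $4$--manifold. Foliations
and plane fields are smooth, oriented and $2$--dimensional. Almost-complex
structures on $M$ induce its orientation.)

The following example shows both the singularities and the count.

\begin{example}
A generic pencil of conics foliates $\CP^2$ away from seven points. At the four
base points the leaves look like the levels of $z_1/z_2$, and at the three nodes
they look like the levels of $z_1z_2$. If $H$ is the hyperplane class, the
tangent and normal bundles of the leaves have Euler classes $\tau=-H$ and
$\nu=4H$. Thus there are $\chi(\CP^2)-\tau\nu$ singular points.
\end{example}

Scorpan's Existence Theorem (\ref{thm-exist} below) says that the same count can
be realized on any almost-complex $M$, for any splitting $c_1=\tau+\nu$ that
makes it non-negative.

Here is the idea of our proof. Let $L$ be the complex line bundle with
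$c_1(L)=\tau$. Away from its zeros, a section of $\Hom(L,T_M)$ embeds $L$ in
$T_M$ as a plane field. The Euler number of $\Hom(L,T_M)$ is $\chi(M)-\tau\nu$,
and the two local models are spanned by the vector fields $(z_1,z_2)$ and
$(z_1,-z_2)$, both of index $1$. So we may place $\chi(M)-\tau\nu$ models
wherever we like and extend them to a section with no other zero. It then
remains to integrate the plane field.

Section~\ref{sec-statements} states the results, Section~\ref{sec-context}
says where the ingredients come from, and Section~\ref{sec-proofs} gives the
proofs.

\subsection{Why another proof?}

The proof in \cite[\S\S4.2--4.5]{scorpan} starts from a sum of two line bundles
and reglues it over small balls by elements of $\pi_3SO(4)$. It computes the
effect of these surgeries on $e$ and $p_1$, and recognizes the outcome as $T_M$
by the Dold--Whitney classification \cite{DW}. Finally it compares Hopf
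invariants to fit the models into the holes. All these steps are replaced here
by one elementary lemma on zeros of sections (\ref{lemma-zeros}). We use it
twice: once to produce the almost-complex structure, and once to produce the
plane field.

Both proofs end with Thurston's $h$--principle, which we quote and do not
simplify. It deforms a plane field that has already been found, and plays no
part in arranging the Euler classes or the singularities. Apart from it, we use
only textbook facts about degrees and characteristic classes, and no result of
\cite{scorpan}.

\section{Statements}
\label{sec-statements}

(Classes in $H^4(M;\Z)$ are identified with integers.)

A \emph{singular foliation} $\F$ is a foliation of
$M^\circ=M\setminus\{p_1,\dots,p_k\}$. Its normal bundle $N_\F$ is oriented so
that $T_\F\oplus N_\F$ has the orientation of $M$. Restriction
$H^2(M;\Z)\to H^2(M^\circ;\Z)$ is an isomorphism, so $e(T_\F)$ and $e(N_\F)$
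can be viewed as classes on $M$. The point $p_i$ is a \emph{pencil} singularity
if, in an oriented chart $(z_1,z_2)$ centered there, $\F$ is given by the levels
of $z_1/z_2$. It is a \emph{quadratic} singularity if the same holds with
$z_1z_2$.

\subsection{Main existence results}

Following \cite{scorpan}, we say that $c\in H^2(M;\Z)$ is a \emph{complex class}
if it reduces to $w_2(M)$ modulo $2$ and satisfies $c^2=p_1(M)+2\chi(M)$. The
first Chern class of any almost-complex structure is a complex class.

\begin{theorem}[Existence Theorem; A.~Scorpan 2003]
\label{thm-exist}
Suppose that $c=\tau+\nu$ is a complex class and that $n=\chi(M)-\tau\nu\ge0$.
Write $n=n'+n''$ with $n',n''\geq0$. Then $M$ carries a singular foliation $\F$
with
\[ e(T_\F)=\tau,\qquad e(N_\F)=\nu, \]
whose singular set consists of $n'$ pencil and $n''$ quadratic singularities.
\end{theorem}

This is \cite[Theorem 2.1]{scorpan}. The introduction of that paper states the
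result in terms of deforming a \emph{given} almost-complex structure. That form
says slightly more, since the Chern class does not determine the homotopy class
of the structure (see \cite{CLO}). Our proof gives it as well:

\begin{theorem}[Holomorphic leaves]
\label{thm-J}
In the situation of Theorem~\ref{thm-exist}, let $J$ be any almost-complex
structure with $c_1(J)=c$. Then $\F$ can be chosen so that its leaves are
holomorphic for an almost-complex structure homotopic to $J$.
\end{theorem}

\subsection{Other singularities}

By a \emph{model} we mean a foliation of a closed $4$--ball $B$ minus its
center, together with an almost-complex structure on $B$ for which the tangent
planes of the leaves are complex lines along $\partial B$. Use this structure to
orient $B$ and to choose a complex trivialization $T_B\cong B\times\C^2$.
Complex line bundles on $S^3$ are trivial, so along $\partial B$ the tangent
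planes are spanned over $\C$ by a map
\[ X\colon\partial B\to\C^2\setminus0 . \]
The degree of $X$ is the \emph{Hopf degree} of the model. Pencil and quadratic
singularities have Hopf degree $1$. A copy of a model in $M$ is a singularity of
\emph{positive} or \emph{negative type}, according as the embedding of $B$
preserves or reverses orientation.

\begin{theorem}[Achiral Existence Theorem; A.~Scorpan 2003]
\label{thm-achiral}
Suppose that $c=\tau+\nu$ reduces to $w_2(M)$ modulo $2$, and set
\[ m=\tfrac14\bigl(p_1(M)+2\chi(M)-c^2\bigr),\qquad n=\chi(M)-\tau\nu-m. \]
Prescribe finitely many singularities, those of positive type having total Hopf
degree $n$ and those of negative type having total Hopf degree $m$. Then some
singular foliation with $e(T_\F)=\tau$ and $e(N_\F)=\nu$ has exactly these
singularities.
\end{theorem}

This is \cite[Theorem 4.15]{scorpan}. Its case $m=0$ contains
\cite[Theorem 2.5]{scorpan}.

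\section{Context}
\label{sec-context}

The ingredients of our proof are classical. We claim only the way they are put
together.

\subsection{Plane fields}

Plane fields with finitely many singularities on $4$--manifolds, and their
indices, were studied by Hirzebruch and Hopf \cite{HH}; see \cite{funar} for a
recent account. For foliations without singularities, it is standard to combine
their results with Thurston's theorem, as in \cite[\S2]{bowden}. The Chern class
obstructions to non-singular complex line fields on almost-complex manifolds are
treated in \cite{SS}.

\subsection{Holomorphic foliations}

In complex geometry a foliation by curves is described by a bundle map
$L\to T_M$, and its singularities are counted by the top Chern class of
$\Hom(L,T_M)$; see Baum and Bott \cite{BB} and, for surfaces, Brunella
\cite{brunella}. We borrow this description and read the count backwards: for
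smooth sections it is the only obstruction.

\subsection{Spinors}

That every complex class comes from an almost-complex structure is due to Wu
\cite{wu} and Hirzebruch--Hopf \cite{HH}. Scorpan's surgery argument re-proves
this, so we include a proof too. It is the one familiar from Seiberg--Witten
theory, where a nowhere-zero positive spinor serves as an almost-complex
structure; see for instance \cite{GS,KM}. A reader content to quote Wu's theorem
can skip Section~\ref{sec-wu} on the way to Theorem~\ref{thm-exist}.

\section{Proofs}
\label{sec-proofs}

\subsection{Thurston's theorem}

We use \cite[Corollary 3]{thurston}, in the relative form stated and proved in
\cite[Theorem 1.1]{MV}.

\begin{theorem}[W.~Thurston 1974]
\label{thm-thurston}
On a manifold of dimension at least $4$, let $P$ be a smooth $2$--plane field
that is integrable near a closed set $K$. Then there is a homotopy, constant
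near $K$, from $P$ to an integrable plane field.
\end{theorem}

\subsection{Prescribing zeros}

Let $E\to M$ be an oriented real $4$--plane bundle. If a section of $E$ over a
closed ball $B\subset M$ has no zero on $\partial B$, its \emph{index} on $B$ is
the degree of the map $\partial B\to\R^4\setminus0$ that it defines in an
oriented trivialization of $E|_B$.

\begin{lemma}[Zeros]
\label{lemma-zeros}
Let $s$ be a section of $E$ over disjoint closed balls $B_1,\dots,B_k$, where
$k\ge0$, with no zero on their boundaries. If its indices add up to $e(E)$, then
$s$ extends to a section over $M$ with no zero outside these balls.
\end{lemma}

\begin{proof}
A generic extension has finitely many zeros outside the balls. The complement of
the balls is connected, so it contains a ball $B_0$ with all these zeros in its
interior. By the Poincar\'e--Hopf theorem, the indices on $B_0,B_1,\dots,B_k$
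add up to $e(E)$. Hence the index on $B_0$ is $0$. A map
$S^3\to\R^4\setminus0$ of degree $0$ is null-homotopic, so the section can be
redefined inside $B_0$ to have no zero there.
\end{proof}

\subsection{Obtaining an almost-complex structure}
\label{sec-wu}

We recall the spinor bundles. View $\R^4$ as the space $\Ha$ of matrices
\[ h=\begin{pmatrix} z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}, \]
with metric and orientation taken from the first column. For every non-zero
$u\in\C^2$, the map $h\mapsto hu$ is a real isomorphism $\Ha\to\C^2$, because
non-zero elements of $\Ha$ are invertible. It preserves orientation, because it
does so for $u=e_1=(1,0)$ and $\C^2\setminus0$ is connected. The group
\[ G=\{(g^+,g^-)\in U(2)\times U(2):\det g^+=\det g^-\} \]
acts on $\Ha$ by $h\mapsto g^-h\,(g^+)^{-1}$, and its subgroup
$SU(2)\times SU(2)$ double covers $SO(4)$.

Fix a metric on $M$ and an integral lift $c$ of $w_2(M)$. Over a good cover,
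lift the transition functions of $T_M$ to maps $(g^+_{ij},g^-_{ij})$ into
$SU(2)\times SU(2)$. Also choose square roots $\lambda_{ij}$ of the transition
functions of a Hermitian line bundle with Chern class $c$. Each family satisfies
the cocycle condition up to signs, and these signs represent $w_2(M)$ and
$c\bmod2$ respectively. Since the two classes agree, we can change the signs of
the $\lambda_{ij}$ so that $(\lambda_{ij}g^+_{ij},\lambda_{ij}g^-_{ij})$ is a
cocycle with values in $G$. It defines complex plane bundles $W^\pm$ with
$c_1(W^\pm)=c$, and an inclusion $T_M\subset\Hom(W^+,W^-)$ modeled on $\Ha$.
Therefore:
\begin{equation}
\label{eq-iso}
\parbox{0.8\textwidth}{wherever a section $\varphi$ of $W^+$ is non-zero,
$v\mapsto v\varphi$ is an isomorphism of oriented real bundles $T_M\to W^-$.}
\end{equation}

By the splitting principle, identities among the rational characteristic classes
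of $G$--bundles can be checked on the diagonal torus of $G$. Let $a_1,a_2$ and
$b_1,b_2$ be the Chern roots of $W^+$ and $W^-$, so that $a_1+a_2=b_1+b_2=c$.
The torus acts on the first column of $h$ with weights $x_j=b_j-a_1$, for
$j=1,2$. Hence $\chi(M)=x_1x_2$ and $p_1(M)=x_1^2+x_2^2$, and so
\begin{equation}
\label{eq-plus}
p_1(M)+2\chi(M)=(x_1+x_2)^2=(a_2-a_1)^2=c^2-4c_2(W^+).
\end{equation}

\begin{proposition}[W.-T.~Wu 1952; F.~Hirzebruch \& H.~Hopf 1958]
\label{prop-wu}
Every complex class $c$ is the first Chern class of an almost-complex structure.
\end{proposition}

\begin{proof}
By \eqref{eq-plus}, $e(W^+)=c_2(W^+)=0$. Lemma~\ref{lemma-zeros}, with $k=0$,
gives a nowhere-zero section of $W^+$. Pull back the complex structure of $W^-$
to $T_M$ by \eqref{eq-iso}.
\end{proof}

\subsection{Obtaining the foliation}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
By Proposition~\ref{prop-wu}, there is an almost-complex structure $J$ with
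$c_1(J)=c$.

\smallskip
\textbf{A.} \emph{Make $J$ standard near $n$ points.}
Choose disjoint charts $(z_1,z_2)$ centered at points $p_1,\dots,p_n$, such that
the standard complex structure $J_0$ of each chart agrees with $J$ at its
center. The endomorphism $A=\frac12(1-J_0J)$ satisfies $AJ=J_0A$, and $A=1$ at
each $p_i$. Let $\rho\colon M\to[0,1]$ be a bump function supported where
$\|A-1\|<1$ and equal to $1$ on small balls $B_i$ around the $p_i$. Conjugating
$J$ by the automorphisms $1+t\rho(A-1)$, for $0\le t\le1$, deforms it to a
structure equal to $J_0$ on the $B_i$. We call the new structure $J$ again.

\smallskip
\textbf{B.} \emph{Extend the models to a plane field.}
Let $L$ be the complex line bundle with $c_1(L)=\tau$, and let
$E=\Hom_\C(L,T_M)=T_M\otimes L^*$. Then
\[ e(E)=c_2(E)=\chi(M)-c\tau+\tau^2=\chi(M)-\tau\nu=n. \]
Trivialize $L$ over each $B_i$, so that sections of $E$ become vector fields
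there. Put
\[ s=(z_1,z_2)\ \text{ on $n'$ of the balls},\qquad
   s=(z_1,-z_2)\ \text{ on the other $n''$}. \]
The complex lines spanned by these fields are tangent to the levels of $z_1/z_2$
and of $z_1z_2$ respectively. Both fields are invertible complex-linear maps, so
each vanishes only at the center and has index $1$. By Lemma~\ref{lemma-zeros},
$s$ extends to a section of $E$ vanishing only at $p_1,\dots,p_n$. Thus $P=s(L)$
is a field of complex lines on $M^\circ$. It is isomorphic to $L$, so
\[ e(P)=\tau,\qquad e(T_M/P)=c-\tau=\nu. \]

\smallskip
\textbf{C.} \emph{Integrate.}
Apply Theorem~\ref{thm-thurston} to $P$ on $M^\circ$, taking for $K$ the union
of smaller closed punctured balls around the $p_i$. We obtain a foliation $\F$
that agrees with the chosen models near the $p_i$. The homotopy carries along
the orientation of $P$ and preserves both Euler classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-J}]
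Run the proof above with the given $J$. Step A changes $J$ by a homotopy, and
Step B makes $P$ a field of $J$--complex lines. Let $P_t$ be the homotopy from
Step C, which we may take to be smooth. It is covered by automorphisms $\Phi_t$
of the tangent bundle, with $\Phi_0=1$ and $\Phi_tP=P_t$, that equal the
identity near the $p_i$. (If $\pi_t$ is the orthogonal projection onto $P_t$,
solve $\dot\Phi_t=[\dot\pi_t,\pi_t]\Phi_t$.) Then $\Phi_tJ\Phi_t^{-1}$ is a path
of almost-complex structures on all of $M$, and the leaves of $\F$ are
holomorphic for the last one.
\end{proof}

\subsection{Beyond almost-complex}

So far we have allowed no zeros in the first use of Lemma~\ref{lemma-zeros}.
Allowing them produces the singularities of negative type.

\begin{proof}[Proof of Theorem~\ref{thm-achiral}]
Embed the balls of the models disjointly in $M$, with the prescribed
orientations. Each comes with a trivialization $T_B\cong B\times\C^2$. Identify
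$\C^2$ with $\Ha$ by the first column on positive balls, and by the first row on
negative balls. The first row $(z_1,-\bar z_2)$ induces the opposite orientation
on $\Ha$, so in both cases we get an oriented trivialization
$T_M|_B\cong B\times\Ha$. Choose a metric on $M$ that makes these
trivializations isometric, and form the bundles $W^\pm$ for $c$. As the balls
are contractible, the trivializations lift to the $G$--bundle. Over each ball,
then, $W^\pm$ are trivialized and a tangent vector acts by its matrix in $\Ha$.
Trivialize the line bundle $L$ with $c_1(L)=\tau$ over the balls as well.

Equation \eqref{eq-plus} gives $e(W^+)=-m$. From
$\chi(M)=x_1x_2=b_1b_2-a_1a_2$ we get $c_2(W^-)=\chi(M)-m$, and hence
\[ e\bigl(\Hom_\C(L,W^-)\bigr)=c_2(W^-)-c\tau+\tau^2=n. \]
Extend the spanning field $X$ of each model to a map $B\to\C^2$. Define sections
$\varphi$ of $W^+$ and $s$ of $\Hom_\C(L,W^-)$ over the balls by
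\[ (\varphi,s)=(e_1,X)\ \text{ on positive balls},\qquad
   (\varphi,s)=(\bar X,e_1)\ \text{ on negative balls}. \]
The indices of $s$ add up to $n$. Those of $\varphi$ add up to $-m$, since
conjugation preserves the orientation of $\C^2$, while negative balls are
embedded with reversed orientation. By Lemma~\ref{lemma-zeros}, both sections
extend with no zero on the complement $M_0$ of the open balls. On $M_0$ set
\[ P=\{v\in T_M: v\varphi\in s(L)\}. \]
By \eqref{eq-iso}, this is a plane field with $P\cong L$ and
$T_M/P\cong W^-/s(L)$. Its Euler classes are thus $\tau$ and $\nu$.

Along the boundary spheres, $P$ is the oriented tangent plane field $\C X$ of
the models. On a positive ball this holds because $ve_1$ is the first column of
$v$. On a negative ball, if $v$ has first row $w=(w_1,w_2)$, then
\[ v\bar X=\bigl(w_1\bar X_1+w_2\bar X_2,\ \overline{w_1X_2-w_2X_1}\bigr). \]
This lies in $\C e_1$ exactly when $w=\lambda X$ for some $\lambda\in\C$. It
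then equals $\lambda|X|^2e_1$, so the orientations agree too.

Hence $P$ and the models fit together into a continuous plane field on
$M^\circ$, which retracts onto $M_0$. Smooth it by a small perturbation near the
boundary spheres, and finish as in Step C.
\end{proof}

\end{document}
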